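\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{A short proof of the Wiener criteria for large solutions of
parabolic equations with absorption in a non-cylindrical domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two Wiener type tests of Nguyen and V\'eron, one
necessary and one sufficient, for the existence of a large solution of
$\partial_tu-\Delta u+u^q=0$ in a bounded open subset of $\R^{N+1}$. Necessity
comes from one test function and sufficiency from one explicit subsolution. The
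argument is the same for all $q>1$ and $N\ge1$, so it includes the case $N=q=2$,
which was excluded from the sufficient test. It also yields their sufficient
condition for $\partial_tu-\Delta u+e^u-1=0$.
\end{abstract}

\section{Introduction}
This note concerns boundary blow-up in a bounded open set $O\subset\R^{N+1}$, on
which no regularity is assumed, for the equations
\begin{align}
\partial_tu-\Delta u+u^q&=0\quad\text{in }O,\qquad q>1,\label{pow}\\
\partial_tu-\Delta u+e^u-1&=0\quad\text{in }O.\label{exp}
\end{align}
Solutions are nonnegative and of class $C^{2,1}(O)$. Put
\[
Q_\rho(x,t)=B_\rho(x)\times(t-\rho^2,t),\qquad
\tilde Q_\rho(x,t)=B_\rho(x)\times(t-\rho^2,t+\rho^2).
\]
A point $X\in\partial O$ belongs to the parabolic boundary $\partial_pO$ when
every $Q_\delta(X)$ meets $O^c$. A solution is called \emph{large} if, at every
$X\in\partial_pO$,
\begin{equation}\label{large}
\lim_{\delta\to0}\ \inf_{O\cap Q_\delta(X)}u=\infty .
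\end{equation}

For $-\Delta u+u^q=0$, the domains that carry a large solution were characterized
through a Wiener test by Dhersin and Le Gall \cite{DL} when $q=2$, and by Labutin
\cite{La} in general. Marcus and V\'eron \cite{MV} later simplified and sharpened
Labutin's estimates. For \eqref{pow} with $q=2$, Delmas and Dhersin \cite{DD}
characterized blow-up at a point by means of a capacity weighted by the heat
kernel. Arbitrary $q\ge q_*:=\frac{N+2}{N}$ were treated by Nguyen and V\'eron
\cite{NV}, whose theorems we prove again here.

Two set functions enter the statements. Let $p=q'=\frac q{q-1}$, let $\mathcal S$
be the real Schwartz class on $\R^{N+1}$, and write
\[
\|\varphi\|=\|\varphi\|_{W^{2,1}_p}=\|\varphi\|_p+\|\partial_t\varphi\|_p
+\|\nabla\varphi\|_p+\sum_{i,j}\|\partial_{ij}\varphi\|_p .
\]
The capacity $\Capa=\Capa_{2,1,q'}$ of a compact set $K$ is
\[
\Capa(K)=\inf\{\|\varphi\|^p:\ \varphi\in\mathcal S,\ \varphi\ge1\text{ near }K\},
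\]
and that of a Borel set is the supremum over its compact subsets. The content
$\mathcal{PH}^N_1(E)$ is the infimum of $\sum_j\rho_j^N$ over all countable
coverings of $E$ by cylinders $\tilde Q_{\rho_j}(X_j)$ with $\rho_j\le1$. Finally
we abbreviate
\[
P_\rho(x,t)=B_{\rho/30}(x)\times(t-30\rho^2,t-\rho^2).
\]

\begin{theorem}\label{T1}
Let $N\ge1$ and $q>1$.

\noindent{\rm(i)} A large solution of \eqref{pow} exists provided that every
$X\in\partial_pO$ satisfies
\begin{equation}\label{suff}
\int_0^1\frac{\Capa_{2,1,q'}(O^c\cap P_\rho(X))}{\rho^N}\,\frac{d\rho}\rho=\infty .
\end{equation}
{\rm(ii)} When a large solution of \eqref{pow} exists, every $X\in\partial_pO$
satisfies
\begin{equation}\label{nec}
\int_0^1\frac{\Capa_{2,1,q'}(O^c\cap Q_\rho(X))}{\rho^N}\,\frac{d\rho}\rho=\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $N\ge1$. A large solution of \eqref{exp} exists provided that every
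$X\in\partial_pO$ satisfies
\begin{equation}\label{suffexp}
\int_0^1\frac{\mathcal{PH}^N_1(O^c\cap P_\rho(X))}{\rho^N}\,\frac{d\rho}\rho=\infty .
\end{equation}
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{NV}, where $N\ge2$, $q\ge q_*$, and (i)
requires $N\ge3$ if $q=q_*$. The proofs below work one boundary point at a time.
Under \eqref{suff} or \eqref{suffexp} they give $u(Y)\to\infty$ as $Y\to X$ in $O$
from any direction, whereas (ii) uses only \eqref{large}.

In \cite{NV}, part (ii) is deduced from the subadditivity of maximal solutions,
pointwise estimates for them at each scale, and dilation laws for the capacity,
with a separate argument for $q=q_*$. Part (i) uses solutions with measure data
and a summation of the interactions between scales. Two observations allow us to
dispense with all of this.

For (ii), a set of capacity $ar^N$ has a cut-off function whose support has
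measure $O(a^{1+2p/N}r^{N+2p})$, for every $p>1$. This is exactly the size that
pays for localizing it at scale $r$. The cut-offs of all scales can therefore be
glued into a single test function, and no capacity is ever rescaled.

For (i), the Wiener series still diverges when its first terms are dropped, so we
may use only sources acting in an arbitrarily short time interval. We normalize
their total contribution to a given level $M$. Once a source has stopped acting,
its heat potential is bounded by its share of $M$. The interactions between scales
thus produce a bounded absorption during a short time, which is negligible.

The other ingredients are known. Test functions of the form $\zeta^{2q'}$ go back
to Baras and Pierre \cite{BP} and are used in \cite{La,MV,NV}. The heat kernel
weight in Proposition \ref{test} is taken from \cite[Section 3]{DD}, where $q=2$.
The idea of adding up capacitary measures of dyadic pieces of $O^c$, and of
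bounding the solution below by their potential minus the potential of its
absorption, comes from \cite{La,NV}. Further credits are given where they apply.
No result of these papers is used.

\section{Preliminaries}
We write $F=O^c$, $L=\partial_t-\Delta$ and $r_k=2^{-k}$, and we omit the centre
of a ball or cylinder when it is the origin. The notation $A\lesssim B$ means
$A\le CB$ with $C=C(N,q)$. Measures are finite and nonnegative, and $\chi_E$ is
the indicator function of $E$. We use the kernels
\[
\HH(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}\chi_{t>0},\qquad
\G=e^{-t}\HH,\qquad h(x,t)=\HH(-x,-t).
\]
Thus $\G$ is the fundamental solution of $L+1$, and $(\HH*f)(0)=\int hf$.

From classical parabolic theory \cite{LSU,Li} we take the comparison principle,
interior estimates, the solvability of the Cauchy--Dirichlet problem in a cylinder
between a subsolution and a supersolution, and the fact that $\HH*f$ is a
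$C^{2,1}$ solution of $Lu=f$ when $f$ is Lipschitz with compact support. We also
take the $L^p$ estimate for the heat operator \cite[Chapter 4]{Kr}: if
$f\in\mathcal S$, then $\G*f\in\mathcal S$ and
\begin{equation}\label{CZ}
\|\G*f\|\lesssim\|f\|_p .
\end{equation}
Theorem \ref{T1} needs two properties of the capacity.

\begin{proposition}\label{meas}
Every compact set $K$ carries a measure $\mu$ such that $\mu(K)=\Capa(K)$ and
$\int(\G*\mu)^q\lesssim\mu(K)$.
\end{proposition}

\begin{proposition}\label{cut}
Let $K$ be compact and $c>\Capa(K)$. There is $\psi\in C_c^\infty(\R^{N+1})$, with
$0\le\psi\le1$ and $\psi=1$ near $K$, such that
\[
\int\big(|\partial_t\psi|+|\Delta\psi|+|\nabla\psi|^2\big)^p\lesssim c,
\qquad |\supp\psi|\lesssim c^{1+2p/N}.
\]
\end{proposition}

The next two facts serve only for Theorem \ref{T2}. The first is Frostman's lemma
\cite[Lemma 8.16 and Theorem 8.17]{Ma}, applied to the metric
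$\max\{|x-y|,|t-s|^{1/2}\}$. It says that every compact $K\subset\tilde Q_1$
carries a measure $\mu$ with $\mu(K)\gtrsim\mathcal{PH}_1^N(K)$ and
\begin{equation}\label{frost}
\mu(\tilde Q_\rho(X))\le\rho^N\quad\text{for all }X\in\R^{N+1},\ \rho>0 .
\end{equation}

\begin{proposition}\label{expint}
There is $\kappa=\kappa(N)>0$ with the following property. If $\mu$ satisfies
\eqref{frost} and has mass at most $r^N$, then $e^{\kappa\HH*\mu}\lesssim1+f$ for
some $f\ge0$ with $\int f\le2r^{N+2}$.
\end{proposition}

The three propositions are proved in the Appendix.

\section{Maximal solutions}
Let $g(s)=s_+^q$ in the case of \eqref{pow}. In the case of \eqref{exp}, let
$g(s)=e^{s_+}-1$ and $q=2$. In both cases $g(s)\ge\frac12s_+^q$.

\begin{proposition}\label{max}
The equation $Lu+g(u)=0$ has a positive solution $U$ in $O$ such that $U\ge w$ for
every $w\in C^{2,1}(O)$ with $Lw+g(w)\le0$.
\end{proposition}

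\begin{proof}
Let $d$ be the Euclidean distance to $F$, and fix $\tilde Q_R\supset\overline O$.
Let $u_{m,n}\ge0$ be the solution of
\[
Lu+g(u)=m\,(1/n-d)_+\ \text{ in }\tilde Q_R,\qquad u=0\ \text{ on }\partial_p\tilde Q_R .
\]
It exists because $0$ is a subsolution and a large constant is a supersolution. It
increases with $m$ and decreases with $n$.

We bound it by a Keller--Osserman barrier. Let $\{b>0\}$, with
$b(X)=r^2-|X-X_0|^2$, be a Euclidean ball contained in $\{d>1/n\}$. For
$\alpha=\frac2{q-1}$ and $V=Ab^{-\alpha}$ we have
\[
LV+g(V)\ge Ab^{-\alpha-2}\big(\tfrac12A^{q-1}-\alpha b|Lb|
-\alpha(\alpha+1)|\nabla b|^2\big)\ge0
\]
if $A=A(N,q,r)$ is large. Then $u_{m,n}-V$ has no positive maximum in the ball and
tends to $-\infty$ at its boundary, so $u_{m,n}\le V$. By interior estimates,
$U=\lim_n\lim_mu_{m,n}$ is a solution in $O$.

Given $w$ and $n$, choose $\eta\in C_c^\infty(O)$ equal to $1$ on
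$\{d\ge\frac1{2n}\}$. The function $L(\eta w)+g(\eta w)$ is bounded, and it is
nonpositive where $d>\frac1{2n}$. Hence it is at most $m(1/n-d)_+$ for large $m$,
and comparison gives $\eta w\le u_{m,n}$. Letting $m\to\infty$ and then
$n\to\infty$, we get $w\le U$. Taking for $w$ a positive solution of $w'+g(w)=0$
shows that $U>0$.
\end{proof}

The next proposition is the lower bound used for sufficiency.

\begin{proposition}\label{sub}
Suppose that $0\in\partial O$. Let $\mu$ be a measure with compact support
$K\subset F\setminus\{0\}$, put $v=\HH*\mu$, and assume that
$g(v)\in L^1(\R^{N+1})+L^\infty(\R^{N+1})$. Then
\[
\liminf_{O\ni X\to0}U(X)\ge v(0)-\int h\,g(v).
\]
\end{proposition}

\begin{proof}
Outside $K$ the function $v$ is smooth and $Lv=0$. Moreover $v$ vanishes at all
sufficiently early times. Given a point outside $K$, split $g(v)$ into a compactly
supported Lipschitz function and a function vanishing near that point. This shows
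that $w=v-\HH*g(v)$ is $C^{2,1}$ outside $K$, with $Lw=-g(v)$. Since $w\le v$, we
have $Lw+g(w)\le0$ in $O$. Therefore $U\ge w$ in $O$, and $w$ is continuous at $0$.
\end{proof}

For necessity we use an integral estimate. For $t<0$ set
\[
\D\zeta=|\partial_t\zeta|+|\Delta\zeta|+|\nabla\zeta|^2+\frac{|x|}{|t|}|\nabla\zeta| .
\]

\begin{proposition}\label{test}
Let $u$ solve \eqref{pow}, let $T<0$, and let $\zeta\in C_c^\infty(\R^{N+1})$
satisfy $0\le\zeta\le1$ and $\supp\zeta\cap\{t\le T\}\subset O$. Then
\[
\sup_{t<T}\int_{\R^N}(u\zeta^{2p}h)(x,t)\,dx\lesssim\int_{\{t<0\}}h\,(\D\zeta)^p\,dxdt .
\]
\end{proposition}

\begin{proof}
The function $\xi=\zeta^{2p}$ is $C^2$. For $t<T$ we have
$\partial_th+\Delta h=0$ and $2\nabla h=hx/t$, so integration by parts gives
\[
\frac d{dt}\int u\xi h\,dx=\int h\Big[-u^q\xi
+u\Big(\partial_t\xi+\Delta\xi+\frac xt\cdot\nabla\xi\Big)\Big]dx .
\]
The expression in round brackets is at most
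$4p^2\zeta^{2p-2}\D\zeta=4p^2\xi^{1/q}\D\zeta$. By Young's inequality the square
bracket is at most $(4p^2\D\zeta)^p$. Now integrate in time, starting before the
support of $\zeta$.
\end{proof}

\section{Large solutions}
By translation, the boundary point under consideration is the origin.

\subsection{Proof of Theorem \ref{T1}-(ii)}
Let $u$ solve \eqref{pow}, and suppose that the integral in \eqref{nec} is finite.
We show that \eqref{large} fails. Since $\Capa(F\cap Q_\rho)$ increases with
$\rho$, the positive numbers
\[
a_j=r_j^{-N}\Capa(F\cap Q_{r_j})+r_j,\qquad j\ge0,
\]
are summable. Hence $A:=1+\sum_j\big(a_j+a_j^{1+2p/N}\big)$ is finite.

\smallskip\noindent\emph{Step 1. The test function.}
Fix $\beta\in C_c^\infty(\tilde Q_1)$ with $0\le\beta\le1$ and $\beta=1$ on
$\tilde Q_{1/2}$. Put $\beta_j(x,t)=\beta(x/r_j,t/r_j^2)$ and
$\eta_j=\beta_j-\beta_{j+1}$. Then $\eta_j$ is nonnegative and is supported in
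$\Sigma_j=\tilde Q_{r_j}\setminus\tilde Q_{r_{j+2}}$. No point lies in more than
two of the $\Sigma_j$.

Let $n\ge1$ and $T=-r_{n+1}^2$. For $0\le j\le n$, the set
$F\cap\supp\eta_j\cap\{t\le T\}$ is a compact subset of $F\cap Q_{r_j}$. Let
$\psi_j$ be the function that Proposition \ref{cut} gives for this set and for
$c=a_jr_j^N$. In particular
\begin{equation}\label{supp}
|\supp\psi_j|\lesssim a_j^{1+2p/N}r_j^{N+2p}.
\end{equation}
Define
\[
\zeta=\beta_0-\sum_{j=0}^n\eta_j\psi_j=\beta_{n+1}+\sum_{j=0}^n\eta_j(1-\psi_j).
\]
The two expressions show that $0\le\zeta\le1$. The second also shows that
$\supp\zeta\cap\{t\le T\}\subset O$.

\smallskip\noindent\emph{Step 2. Its energy.}
On $\Sigma_j\cap\{t<0\}$ we have
\[
h\lesssim r_j^{-N},\qquad h\,(|x|/|t|)^{2p}\lesssim r_j^{-N-2p}.
\]
Indeed, by homogeneity it suffices to take $j=0$, and then $|t|\ge\frac1{16}$ or
$|x|\ge\frac14$. The Leibniz rule and the inequality $ab\le a^2+b^2$ give
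\[
\D(\eta_j\psi_j)\lesssim\Big(|\partial_t\psi_j|+|\Delta\psi_j|+|\nabla\psi_j|^2
+\big(r_j^{-2}+|x|^2/t^2\big)\chi_{\supp\psi_j}\Big)\chi_{\Sigma_j}.
\]
Therefore, by Proposition \ref{cut} and \eqref{supp},
\[
\int_{\{t<0\}} h\,\big(\D(\eta_j\psi_j)\big)^p
\lesssim a_j+r_j^{-N-2p}|\supp\psi_j|\lesssim a_j+a_j^{1+2p/N}.
\]
Also $\int_{\{t<0\}}h(\D\beta_0)^p\lesssim1$, since $\D\beta_0$ vanishes outside
$\Sigma_0$. The bounded overlap of the $\Sigma_j$ and Proposition \ref{test} now
yield
\begin{equation}\label{bound}
\int_{\R^N}(u\zeta^{2p}h)(x,t)\,dx\lesssim A\qquad\text{for all }t<T .
\end{equation}

\smallskip\noindent\emph{Step 3. Conclusion.}
On $E=B_{r_n}\times(-r_n^2,T)$ we have $h\gtrsim r_n^{-N}$ and $\beta_0=1$, and
$\eta_j=0$ unless $j\in\{n-1,n\}$. By \eqref{supp}, the part of $E$ where
$\zeta\ne1$ has measure $\lesssim Ar_n^{N+2p}$. Since $|E|\gtrsim r_n^{N+2}$ and
$p>1$, this is at most $|E|/2$ for large $n$. The rest of $E$ lies in
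$O\cap Q_{r_n}$. Integrating \eqref{bound} over $-r_n^2<t<T$, we obtain
\[
r_n^2\inf_{O\cap Q_{r_n}}u\lesssim r_n^2A\qquad\text{for all large }n .
\]
Thus \eqref{large} fails at the origin.\qed

\subsection{Proof of Theorem \ref{T1}-(i) and Theorem \ref{T2}}
We show that the solution $U$ of Proposition \ref{max} tends to $\infty$ at the
origin. For $k\ge4$ put
\[
K_k=F\cap\big(\overline B_{r_k}\times[-120r_k^2,-r_k^2]\big)\subset\tilde Q_{11r_k},
\qquad J_k=[-120r_k^2,-\tfrac12r_k^2].
\]
Let $\mu_k$ be the measure on $K_k$ given by Proposition \ref{meas} in the case of
\eqref{pow}, and by Frostman's lemma in the case of \eqref{exp}. Set
$m_k=r_k^{-N}\mu_k(K_k)$ and $v_k=\HH*\mu_k$. Since $F\cap P_\rho\subset K_k$ for
$r_k\le\rho\le2r_k$, hypothesis \eqref{suff}, respectively \eqref{suffexp}, gives
$\sum_km_k=\infty$. The formula for $\HH$ shows that
\begin{equation}\label{one}
v_k(0)\gtrsim m_k,\qquad v_k=0\text{ before }J_k,\qquad v_k\le m_k\text{ after }J_k,
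\end{equation}
where ``before'' and ``after'' refer to the time variable. It also shows that
\begin{equation}\label{hh}
h\le r_k^{-N}\text{ on }\R^N\times J_k,\qquad\int_{\{t>-\tau\}}h=\tau\quad(\tau>0).
\end{equation}

Fix $M>0$ and $\tau\in(0,1)$. The series $\sum m_k$ diverges along some residue
class modulo $4$, and within a class the intervals $J_k$ are disjoint. Hence there
is a finite set $\Lambda$ of indices such that the $J_k$, $k\in\Lambda$, are
disjoint subintervals of $(-\tau,0)$ and $S:=\sum_\Lambda m_k\ge M/\tau$. Put
\[
\theta=M/S\le\tau,\qquad\mu=\theta\sum_{k\in\Lambda}\mu_k,\qquad v=\HH*\mu .
\]
By \eqref{one},
\begin{equation}\label{key}
v(0)\ge c_0M,\qquad
v\le M\chi_{t>-\tau}+\theta\sum_{k\in\Lambda}\chi_{t\in J_k}\,v_k,
\end{equation}
with $c_0=c_0(N)>0$. At each point, at most one term of the last sum is nonzero.

\smallskip\noindent\emph{The power case.}
From \eqref{key},
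\[
v^q\lesssim M^q\chi_{t>-\tau}+\theta^q\sum_{k\in\Lambda}\chi_{t\in J_k}v_k^q .
\]
For $t\in J_k\subset(-1,0)$ we have $v_k\le e\,\G*\mu_k$, so
$\int_{\R^N\times J_k}v_k^q\lesssim\mu_k(K_k)$ by Proposition \ref{meas}. Thus
$g(v)\in L^1+L^\infty$ and, by \eqref{hh},
\[
\int h\,g(v)\lesssim M^q\tau+\theta^qS\le M^q\tau+M\tau^{q-1}.
\]

\noindent\emph{The exponential case.}
Take $\tau\le\kappa$. Proposition \ref{expint} with $r=11r_k$ gives
$e^{\theta v_k}\lesssim1+f_k$, where $f_k\ge0$ and $\int f_k\lesssim r_k^{N+2}$.
From \eqref{key},
\[
e^v-1\lesssim e^M\Big(\chi_{t>-\tau}+\sum_{k\in\Lambda}\chi_{t\in J_k}f_k\Big).
\]
Thus $g(v)\in L^1+L^\infty$ and, by \eqref{hh},
\[
\int h\,g(v)\lesssim e^M\Big(\tau+\sum_{k\in\Lambda}r_k^2\Big)\lesssim e^M\tau .
\]

In both cases $\int h\,g(v)\to0$ as $\tau\to0$ with $M$ fixed. Proposition
\ref{sub} and \eqref{key} then give $\liminf_{O\ni X\to0}U(X)\ge c_0M$. Since $M$
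is arbitrary, $U$ tends to $\infty$ at the origin. The same holds at every point
of $\partial_pO$, so $U$ is a large solution.\qed

\section{Appendix}
\begin{proof}[Proof of Proposition \ref{meas}]
This is the usual duality argument, see \cite[Chapter 2]{AH}. We may assume that
$c=\Capa(K)>0$. In $C(K)$, the convex set
$\{\varphi|_K:\varphi\in\mathcal S,\ \|\varphi\|^p\le c\}$ does not meet the open
convex set $\{b:\min_Kb>1\}$. Indeed, if $\varphi>1$ on $K$, then
$\lambda\varphi\ge1$ near $K$ for some $\lambda\in(0,1)$, whence
$\|\varphi\|^p>c$.

By the Hahn--Banach theorem there is a nonzero signed measure $\mu$ on $K$ with
$\int\varphi\,d\mu\le\int b\,d\mu$ for all such $\varphi$ and $b$. It is
nonnegative, because any nonnegative continuous function can be added to $b$.
Normalize it by $\mu(K)=c$ and let $b\downarrow1$. By homogeneity,
\[
\int\varphi\,d\mu\le c^{1/q}\|\varphi\|\qquad\text{for all }\varphi\in\mathcal S .
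\]
Take $\varphi=\check\G*f$, where $\check\G(X)=\G(-X)$ and $f\in C_c^\infty$. The
norm is invariant under $X\mapsto-X$, so \eqref{CZ} gives
$\int f\,(\G*\mu)\lesssim c^{1/q}\|f\|_p$. Hence $\|\G*\mu\|_q^q\lesssim c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cut}]
Choose $\varphi\in\mathcal S$ with $\varphi\ge1$ near $K$ and $\|\varphi\|^p<c$.
For a nonnegative mollifier $\omega\in C_c^\infty$, put
\[
f=\omega*|(L+1)\varphi|\in\mathcal S,\qquad\phi=\G*f\in\mathcal S .
\]
Then $\phi\ge\omega*|\varphi|\ge0$, so $\phi\ge1$ near $K$ if $\supp\omega$ is
small. By \eqref{CZ}, $\|\phi\|^p\lesssim\|f\|_p^p\le c$. Fix a smooth function
$\Theta:\R\to[0,1]$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on
$[1,\infty)$, and set $\psi=\Theta(\phi)$. Then
\[
|\partial_t\psi|+|\Delta\psi|+|\nabla\psi|^2
\lesssim|\partial_t\phi|+|\Delta\phi|+\frac{|\nabla\phi|^2}{1+\phi}.
\]
The last term is handled by Maz'ya's integration by parts \cite{Mz}, in the form
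used in \cite[Section 2]{DD} for $p=2$. Let
$I=\int|\partial_i\phi|^{2p}(1+\phi)^{-p}$, which is finite. Integrating the
$x_i$-derivative of $(1+\phi)^{1-p}|\partial_i\phi|^{2p-2}\partial_i\phi$ and using
H\"older's inequality, we find
\[
(p-1)I=(2p-1)\int\frac{|\partial_i\phi|^{2p-2}}{(1+\phi)^{p-1}}\,\partial_{ii}\phi
\le(2p-1)\,I^{1/q}\|\partial_{ii}\phi\|_p .
\]
Hence $I\lesssim c$, which proves the first estimate.

For the second, let $s=p(1+2p/N)$ and define $\ell$ by
$1+\frac1s=\frac1\ell+\frac1p$. Then $\ell-1=\frac2{N+2p-2}\in(0,\frac2N)$, so
\[
\int\G^\ell\lesssim\int_0^\infty e^{-\ell t}\,t^{-N(\ell-1)/2}\,dt<\infty .
\]
The support of $\psi$ lies in the compact set $\{\phi\ge\frac12\}$. By Young's
convolution inequality, its measure is at most
$2^s\|\phi\|_s^s\le2^s\|\G\|_\ell^s\|f\|_p^s\lesssim c^{s/p}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expint}]
We follow Hedberg's splitting method \cite{He}. By parabolic scaling we may take
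$r=1$. Put $f=(t^{-1/2}\HH\chi_{t<1})*\mu$, so that $\int f\le2$. Let
$0<\delta\le1$. We treat $t<\delta^2$ and $t\ge\delta^2$ separately, and use
$\HH\lesssim\max\{|x|,t^{1/2}\}^{-N}$ in the second range. This gives
\[
\HH\le\delta\,t^{-1/2}\HH\chi_{t<1}
+C\int_\delta^\infty\chi_{\tilde Q_\rho}\,\frac{d\rho}{\rho^{N+1}} .
\]
Convolving with $\mu$ and using $\mu(\tilde Q_\rho(X))\le\min\{\rho^N,1\}$, we get
\[
(\HH*\mu)(X)\le\delta f(X)+C\big(1+\log(1/\delta)\big),\qquad C=C(N).
\]
Where $f(X)<\infty$, choose $\delta=1/(1+f(X))$. The claim follows with
$\kappa=1/C$.
\end{proof}

\end{document}
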